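\documentclass[aps,prd,twocolumn,amsmath,amssymb]{revtex4-2}

\begin{document}

\title{Exact flavor structure of the littlest Higgs model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the up-quark mass matrix of the littlest Higgs model with
three-generation Yukawa couplings in closed form, without expanding in
$v/f$ or in mixing angles. The mixing of a left-handed quark with the
heavy top is proportional to the square of its mass, and not to the
first power found previously. If the heavy top cancels any part of the
quadratic divergence in the Higgs mass, the tree-level left-handed
flavor changing $Z$ couplings obey
$|Z_{ij}|\le (v^2/2f^2)\,m_i^2m_j^2/m_t^4$. The coefficient cannot be
lowered, and the mass scaling holds to all loop orders up to terms
containing down-quark Yukawa couplings. We also obtain an exact lower
bound on the heavy top mass when the cancellation is incomplete. The
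leading flavor violation involves right-handed light quarks. It appears
in $t\to ch$ and, if the second $U(1)$ is gauged, in $t\to c_RZ$, and we
bound both rates.
\end{abstract}

\maketitle

\section{Introduction}

Little Higgs models protect the Higgs mass by breaking a global symmetry
collectively. In the littlest Higgs model (LHM)~\cite{ACKN,Han} the
third quark doublet shares an $SU(3)$ triplet with a vector-like singlet
of charge $2/3$, whose loop removes the quadratic divergence due to the
top quark. With three generations this singlet also mixes with the up
and charm quarks. The CKM matrix is then not unitary, and flavor
changing neutral currents (FCNCs) arise at tree level.

Estimates of the flavor changing $Z$ couplings $Z_{ij}$ have varied
widely. Lee~\cite{Lee} wrote down the three-generation Lagrangian and
found $|Z_{ij}|\sim|V_{ib}V_{jb}|v^2/f^2$. Chen, Geng and
Yuan~\cite{Chen} argued for $|Z_{uc}|\sim10^{-4}$. Fajfer and
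Kamenik~\cite{FK} corrected the fourth row of the mass matrix used in
those papers. Expanding in $v/f$ and in the off-diagonal entries, they
obtained
\begin{equation}
|Z_{ij}|\simeq\frac{m_im_j}{m_T^2}\,F_{ij},\qquad F_{ij}\le1,
\label{eq:FK}
\end{equation}
where $m_T$ is the heavy top mass and $F_{ij}$ depends on three angles
treated as free. To our knowledge this is still the strongest result for
the model. One power of the light mass per left-handed quark is also
what one finds in general singlet models with the same zero
block~\cite{BLS,HY}; see Ref.~\cite{Roadmap} for a review of singlet
quarks. Later studies of composite Higgs models found
$Z_{ct}\sim m_cm_t/M^2$ and $Z_{uc}\sim m_c^2/M^2$ for partners of mass
$M$ coupled to the top alone~\cite{Cacc}, and examined how top flavor
violation is correlated with fine-tuning~\cite{Azatov}.

Here we show that collective symmetry breaking gives a much stronger
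suppression. It makes two rows of the Yukawa block proportional, which
supplies a second power of each light mass and allows an exact solution.
We derive this solution in Section II. Section III gives sharp bounds on
CKM non-unitarity and FCNCs, Section IV their phenomenological
consequences, and Section V our conclusions. The appendices contain the
proofs of two inequalities and the extension to loop corrections.

\section{LHM up Yukawas and the Higgs mass}

We consider the Lagrangian of Refs.~\cite{Lee,Chen,FK},
\begin{equation}
\mathcal L_Y=\tfrac12\lambda_1^{ab}f\epsilon_{ijk}\epsilon_{xy}
\chi_{ai}\Sigma_{jx}\Sigma_{ky}u_b'^c
+\lambda_2f\,\tilde t\,\tilde t'^c+\mathrm{H.c.}
\label{eq:L}
\end{equation}
Here $\chi_a=(d_a,u_a,\delta_{a3}\tilde t)$, the $3\times3$ matrix
$\lambda_1$ is complex and arbitrary, and $\Sigma$ is the $SU(5)/SO(5)$
field in the conventions of Ref.~\cite{Han}. In the Higgs background,
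with $\varphi=v/(\sqrt2f)$, the entries of $\Sigma$ that contribute are
$\Sigma_{14}=1$, $\Sigma_{25}=\cos^2\varphi$ and
$\Sigma_{35}=i\sin2\varphi/\sqrt2$. After rephasing the fields, the mass
matrix is
\begin{equation}
\mathcal M=\begin{pmatrix}
\bar v\lambda_1^{11}&\bar v\lambda_1^{12}&\bar v\lambda_1^{13}&0\\
\bar v\lambda_1^{21}&\bar v\lambda_1^{22}&\bar v\lambda_1^{23}&0\\
\bar v\lambda_1^{31}&\bar v\lambda_1^{32}&\bar v\lambda_1^{33}&0\\
\bar f\lambda_1^{31}&\bar f\lambda_1^{32}&\bar f\lambda_1^{33}&M_0
\end{pmatrix},
\label{eq:M}
\end{equation}
where $\bar v=f\sin2\varphi/\sqrt2$, $\bar f=f\cos^2\varphi$ and
$M_0=\lambda_2f>0$. Rows refer to left-handed fields. For $v\ll f$ this
is Eq.~(4) of Ref.~\cite{FK}. We neglect the triplet VEV, which would
only change the two numbers $\bar v$ and $\bar f$. We define $s,c>0$ by
\begin{equation}
s^2=1-c^2=\frac{\bar v^2}{\bar v^2+\bar f^2}
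=\frac{2\sin^2\varphi}{1+\sin^2\varphi}\le\frac{v^2}{f^2}.
\label{eq:s}
\end{equation}
The masses satisfy $0<m_u<m_c<m_t<m_T$ and $m_c^2\le m_t^2/2$. The exact
results below need no stronger hierarchy.

Let $e_1,\dots,e_4$ be the left-handed basis vectors and $n$ the fourth
right-handed one. We introduce the orthonormal pair
\begin{equation}
w=s\,e_4-c\,e_3,\qquad p=c\,e_4+s\,e_3,
\end{equation}
and the mass $\mu=sM_0$. The zeros in the last column of
Eq.~(\ref{eq:M}), and the proportionality of the last two rows in the
other columns, are equivalent to
\begin{equation}
\mathcal Mn=M_0e_4,\qquad \mathcal M^\dagger w=\mu\,n .
\label{eq:key}
\end{equation}
The normalized mass eigenvectors obey $\mathcal M\rho_i=m_i\ell_i$ and
$\mathcal M^\dagger\ell_i=m_i\rho_i$. We set
\begin{equation}
\theta_i=\ell_i^\dagger e_4,\quad w_i=\ell_i^\dagger w,\quad
p_i=\ell_i^\dagger p,\quad r_i=\rho_i^\dagger n ,
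\end{equation}
so that $\theta_i$ and $r_i$ are the left- and right-handed admixtures
of the vector-like quark. Projecting Eq.~(\ref{eq:key}) on the
eigenvectors gives $m_ir_i=M_0\theta_i$ and $m_iw_i=\mu r_i$. Hence
\begin{equation}
r_i=\frac{m_i}{\mu}\,w_i,\qquad
\theta_i=s\,\frac{m_i^2}{\mu^2}\,w_i,\qquad\sum_i|w_i|^2=1 .
\label{eq:theta}
\end{equation}
The first relation in Eq.~(\ref{eq:key}) underlies the known linear
suppression~\cite{FK,BLS,HY}. The second shows that the right-handed
mixing is itself proportional to the quark mass. The angles in
Eq.~(\ref{eq:FK}), which measure this mixing, are therefore not free.

To turn Eq.~(\ref{eq:theta}) into a bound we need a lower limit on
$\mu$, and the Higgs mass provides one. Let $\nu_1\le\nu_2$ be the
singular values of the first two rows of $\mathcal M$. The quadratically
divergent part of the one-loop potential is proportional to
\begin{align}
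\mathrm{Tr}\,\mathcal M\mathcal M^\dagger={}&\nu_1^2+\nu_2^2+M_0^2
\nonumber\\
&+f^2(1-\sin^4\varphi)\sum_b|\lambda_1^{3b}|^2 .
\end{align}
Only $\nu_1^2+\nu_2^2$ contains a term of order $v^2$. It replaces the
sum $m_u^2+m_c^2+m_t^2$ of the Standard Model (SM). We therefore define
the uncancelled fraction $\delta$ of the top divergence by
\begin{equation}
\nu_1^2+\nu_2^2=m_u^2+m_c^2+\delta\,(m_t^2-m_c^2).
\label{eq:delta}
\end{equation}
The model without generation mixing has $\delta=0$. At $\delta=1$ the
divergence equals that of the SM, apart from the negligible charm term.
Our only assumption on the couplings is
\begin{equation}
\delta<1 .
\label{eq:hyp}
\end{equation}

We now diagonalize $H=\mathcal M\mathcal M^\dagger$.
Equation~(\ref{eq:key}) gives
\begin{equation}
Hw=\frac{\mu^2}{s}\,e_4=\mu^2w+\kappa p,\qquad
\kappa=\frac{c\mu^2}{s}.
\label{eq:Hw}
\end{equation}
After a rotation of the first two doublets, $H$ has in the basis
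$(e_1,e_2,w,p)$ the form
\begin{equation}
H=\begin{pmatrix}
\nu_1^2&0&0&\sigma_1\\
0&\nu_2^2&0&\sigma_2\\
0&0&\mu^2&\kappa\\
\sigma_1^*&\sigma_2^*&\kappa&\sigma_0
\end{pmatrix}.
\label{eq:arrow}
\end{equation}
With $Q(x)=(x-\nu_1^2)(x-\nu_2^2)$, its characteristic polynomial
$P(x)=\prod_i(x-m_i^2)$ is
\begin{align}
P(x)={}&\left[(x-\sigma_0)(x-\mu^2)-\kappa^2\right]Q(x)\nonumber\\
&-(x-\mu^2)\left[|\sigma_1|^2(x-\nu_2^2)+|\sigma_2|^2(x-\nu_1^2)\right].
\label{eq:P}
\end{align}
In particular,
\begin{equation}
P(\mu^2)=-\kappa^2Q(\mu^2).
\label{eq:secular}
\end{equation}

By Cauchy's theorem, deleting a row and the corresponding column of a
Hermitian matrix leaves eigenvalues that interlace the original
ones~\cite{HJ}. Applied twice, it gives $\nu_1\ge m_u$ and
$\nu_2\ge m_c$. Thus $\delta\ge0$, and Eqs.~(\ref{eq:delta}) and
(\ref{eq:hyp}) imply $\nu_2<m_t$. Applied once, it shows that the
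largest of $\nu_1,\nu_2,\mu$ lies between $m_t$ and $m_T$. This can only
be $\mu$, so
\begin{equation}
m_u\le\nu_1\le m_c\le\nu_2<m_t<\mu<m_T .
\label{eq:interlace}
\end{equation}
The last two inequalities are strict because $Q(\mu^2)>0$, and hence
$P(\mu^2)\ne0$.

The mixings follow from the eigenvector--eigenvalue identity, which is
reviewed in Ref.~\cite{DPTZ} and applied to flavor mixing in
Ref.~\cite{ChiuKuo}. Cramer's rule for $p^\dagger(x-H)^{-1}p$ reads
\begin{equation}
\sum_i\frac{|p_i|^2}{x-m_i^2}=\frac{(x-\mu^2)Q(x)}{P(x)} .
\end{equation}
Its residues are $|p_i|^2=(m_i^2-\mu^2)Q(m_i^2)/P'(m_i^2)$, while
Eq.~(\ref{eq:Hw}) gives $(m_i^2-\mu^2)w_i=\kappa p_i$. Eliminating
$\kappa$ with Eq.~(\ref{eq:secular}), we find
\begin{equation}
|w_i|^2=\frac{Q(m_i^2)}{Q(\mu^2)}
\prod_{j\ne i}\frac{\mu^2-m_j^2}{m_i^2-m_j^2}.
\label{eq:w}
\end{equation}
Equation~(\ref{eq:secular}) itself fixes the heavy mass,
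\begin{equation}
m_T^2=\mu^2+\frac{c^2\mu^4\,Q(\mu^2)}
{s^2(\mu^2-m_u^2)(\mu^2-m_c^2)(\mu^2-m_t^2)} .
\label{eq:mT}
\end{equation}
Equations~(\ref{eq:theta}), (\ref{eq:w}) and (\ref{eq:mT}) are the exact
solution. For given $v/f$ and light masses, they express $m_T$ and all
admixtures through $\nu_1$, $\nu_2$ and $\mu$. The phases of the $w_i$
can be absorbed into the quark fields. Appendix~\ref{app:full} shows
that every choice with $m_u<\nu_1<m_c<\nu_2<m_t<\mu$ is realized by some
Yukawa matrix.

The solution also shows how an incomplete cancellation changes the
relation between the light and heavy top masses, a point raised in
Ref.~\cite{FK}. Put $z=\mu^2/m_t^2>1$. Since $\nu_1\ge m_u$ and
$\nu_2\ge m_u$,
\begin{equation}
Q(\mu^2)\ge(\mu^2-m_u^2)(\mu^2+m_u^2-\nu_1^2-\nu_2^2).
\end{equation}
By Eq.~(\ref{eq:delta}) the second factor is at least
$(\mu^2-m_c^2)(1-\delta/z)$. Equation~(\ref{eq:mT}) then gives
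\begin{align}
\frac{s^2m_T^2}{m_t^2}&\ge s^2z+c^2\,\frac{z(z-\delta)}{z-1}\nonumber\\
&=1+c^2(1-\delta)+(z-1)+\frac{c^2(1-\delta)}{z-1}.
\end{align}
Minimizing over $z$, we obtain
\begin{equation}
m_T\ge\frac{m_t}{s}\left(1+c\sqrt{1-\delta}\right).
\label{eq:mTbound}
\end{equation}
Equality is approached for $m_{u,c}\to0$ and $z=1+c\sqrt{1-\delta}$. For
$\delta=0$ and $v\ll f$ we recover $m_T\ge2m_tf/v$~\cite{Han}.
Generation mixing can lower that limit by at most a factor of two.

\section{CKM non-unitarity and FCNCs}

The CKM matrix is $V_{ij}=\ell_i^\dagger d_j$, where the down-quark
eigenvectors $d_j$ form an orthonormal basis of the doublet space. The
isospin part of the neutral current is
$(g/2c_W)\bar u_{Li}\gamma_\mu Z_{ij}u_{Lj}$, with
\begin{equation}
Z_{ij}=(VV^\dagger)_{ij}=\delta_{ij}-\theta_i\theta_j^*
=\delta_{ij}-s^2\frac{m_i^2m_j^2}{\mu^4}\,w_iw_j^* .
\label{eq:Z}
\end{equation}
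Mixing with the heavy gauge bosons multiplies the off-diagonal
left-handed couplings by a common factor $1+O(v^2/f^2)$.

In Appendix~\ref{app:full} we deduce from Eq.~(\ref{eq:w}) that
\begin{equation}
|w_u|^2+|w_c|^2\le\delta R,\qquad |w_t|^2\le z^2(1-R),
\label{eq:wbounds}
\end{equation}
where $R=(\mu^2-m_t^2)/(\mu^2-\nu_2^2)$ lies between $0$ and $1$. It
follows that $|w_uw_c|\le\delta/2$ and $|w_qw_t|\le z\sqrt\delta/2$ for
$q=u,c$. Together with $z>1$ and Eq.~(\ref{eq:s}), this gives our main
result,
\begin{subequations}
\label{eq:main}
\begin{align}
|Z_{qt}|&\le\frac{\sqrt\delta}{2}\,\frac{v^2}{f^2}\,
\frac{m_q^2}{m_t^2},\\
|Z_{uc}|&\le\frac{\delta}{2}\,\frac{v^2}{f^2}\,
\frac{m_u^2m_c^2}{m_t^4}.
\end{align}
\end{subequations}
These inequalities are exact at tree level. They hold for every $m_T$
and every Yukawa matrix with $\delta<1$, including tuned ones.

To see that they are sharp, let $s$ and $m_c/m_t$ tend to zero.
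Equations~(\ref{eq:mT}) and (\ref{eq:wfull}) then give $R=M_0^2/m_T^2$,
$z=(1-\delta R)/(1-R)$ and
\begin{subequations}
\label{eq:limit}
\begin{align}
|Z_{ct}|&\simeq s^2\frac{m_c^2}{m_t^2}\sqrt{(1-\zeta)\delta}\;
\frac{\sqrt R\,(1-R)^2}{(1-\delta R)^{3/2}},\\
|Z_{ut}|&\simeq s^2\frac{m_u^2}{m_t^2}\sqrt{\zeta\delta}\;
\frac{\sqrt R\,(1-R)^2}{(1-\delta R)^{3/2}},\\
|Z_{uc}|&\simeq s^2\frac{m_u^2m_c^2}{m_t^4}\,\delta
\sqrt{\zeta(1-\zeta)}\;\frac{R(1-R)^2}{(1-\delta R)^2}.
\end{align}
\end{subequations}
Here $\zeta$ is defined in Eq.~(\ref{eq:zeta}), and $\delta$, $R$ and
$\zeta$ range independently over $(0,1)$. For $\delta\to1$ the top
bounds are saturated at $R=1/2$ and $\zeta\to0$ or $1$. The bound on
$Z_{uc}$ is then saturated at $\zeta=1/2$ and $R\to1$. The coefficient
$1/2$ is thus the best constant in each case. For any fixed $\delta$,
the choices $R=1/5$ and $R=1/3$ reach coefficients of at least $0.28$
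for $Z_{qt}$ and $2/27$ for $Z_{uc}$. The powers of $\delta$ and of the
masses are therefore optimal as well.

For the charged current, Eqs.~(\ref{eq:theta}) and (\ref{eq:wbounds})
give
\begin{equation}
1-\sum_j|V_{qj}|^2=|\theta_q|^2\le\delta\,s^2\frac{m_q^4}{m_t^4},
\label{eq:rows}
\end{equation}
and $|\theta_u|^2+|\theta_c|^2+|\theta_t|^2<s^2$, so that
$|\theta_T|>c$. From $\sum_i\theta_i^*V_{ij}=e_4^\dagger d_j=0$ and the
Cauchy--Schwarz inequality,
\begin{equation}
\left|V_{Tj}+\frac{\theta_t^*}{\theta_T^*}V_{tj}\right|
\le\frac sc\sqrt\delta\,\frac{m_c^2}{m_t^2}.
\end{equation}
The alignment $V_{Tj}\propto V_{tj}$ used in studies of $K$ and $B$
mesons~\cite{Buras} therefore needs no texture assumption. The
hypothesis~(\ref{eq:hyp}) cannot be dropped. If $\tilde t$ is paired
with the charm doublet, then $\delta=1$ and $|\theta_c|$ can be of order
$s$.

Reference~\cite{FK} also considers a variant in which the third doublet
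has an extra Yukawa coupling that breaks $SU(3)$ explicitly. It
corresponds to $\mathcal M\to\mathcal M+e_3\epsilon^\dagger$ with
$n^\dagger\epsilon=0$, and it includes the mass matrix used in
Refs.~\cite{Lee,Chen}. Now $\mathcal M^\dagger w=\mu n-c\epsilon$, and
with $\epsilon_i=\rho_i^\dagger\epsilon$ we have exactly
\begin{equation}
\theta_i=\frac{s\,m_i}{\mu^2}\,(m_iw_i+c\,\epsilon_i).
\end{equation}
The trace of $H$ over $(e_1,e_2,w)$ is
$\nu_1^2+\nu_2^2+\mu^2+c^2|\epsilon|^2$. By interlacing it is at least
$m_u^2+m_c^2+m_t^2$. Keeping the definition~(\ref{eq:delta}), we obtain
\begin{equation}
|\theta_i|\le\frac{s\,m_i\,(m_i+|\epsilon|)}
{(1-\delta)m_t^2-|\epsilon|^2}
\end{equation}
whenever the denominator is positive. The two models, which
Ref.~\cite{FK} treats together, are thus different. A term linear in
$m_i$ arises only from the explicit breaking $\epsilon$.

We return to Eq.~(\ref{eq:L}). Since $Z_{ij}$ is so small, two couplings
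not included in Refs.~\cite{Lee,Chen,FK} become dominant. The first is
the Higgs coupling
$Y^h_{ij}=\ell_i^\dagger(\partial_v\mathcal M)\rho_j$. With
$\alpha=\partial_v\ln\bar v\simeq1/v$ and
$\gamma=\partial_v\ln\bar f=-s/(cf)$,
\begin{equation}
\partial_v\mathcal M=\alpha\mathcal M
-(\alpha-\gamma)e_4e_4^\dagger\mathcal M-\gamma M_0e_4n^\dagger .
\end{equation}
Using $r_j=M_0\theta_j/m_j$, we get for $i\ne j$
\begin{align}
Y^h_{ij}&=Z_{ij}\left[(\alpha-\gamma)m_j+\gamma\frac{M_0^2}{m_j}\right]
\nonumber\\
&\simeq\frac{Z_{ij}}{v}\left(m_j-\frac{\mu^2}{m_j}\right).
\label{eq:Yh}
\end{align}
The term in $\gamma$ is absent in renormalizable singlet models. It
reflects the nonlinear couplings of a Goldstone Higgs, a known source of
FCNCs~\cite{AC}. Here it removes one power of the light mass, and at
leading order in $v/f$
\begin{equation}
|Y^h_{tq}|\le\frac{\sqrt\delta}{2}\,\frac{v^2}{f^2}\,\frac{m_q}{v}.
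\label{eq:Yhbound}
\end{equation}
The opposite chirality, $Y^h_{qt}$, is suppressed by a further factor of
order $m_q/m_t$.

The second coupling exists if both $U(1)$ factors are gauged. In the
notation of Ref.~\cite{Han}, the heavy boson $B'$ has mass squared
$g'^2f^2/(20s'^2c'^2)$. It couples to the Higgs doublet with strength
$g_H=-g'\omega/(4s'c')$, where $\omega=c'^2-s'^2$, and so mixes with the
$Z$ by an angle of size $(g/2c_W)v^2|g_H|/m_{B'}^2$. The charges in
Table~I of that paper show that its couplings to $u'^c$ and
$\tilde t'^c$ differ by $g'/(5s'c')$. The product of these two factors
gives a right-handed $Z$ coupling. In the normalization of
Eq.~(\ref{eq:Z}) and at leading order in $v/f$,
\begin{subequations}
\label{eq:ZR}
\begin{align}
|Z^R_{ij}|&=|\omega|\,\frac{v^2}{f^2}\,|r_ir_j|\qquad(i\ne j),\\
|r_qr_t|&\le\frac{\sqrt\delta}{2}\frac{m_q}{m_t},\qquad
|r_ur_c|\le\frac\delta2\frac{m_um_c}{m_t^2}.
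\end{align}
\end{subequations}
It vanishes for equal $U(1)$ couplings, or if only hypercharge is
gauged.

Equations~(\ref{eq:Z}), (\ref{eq:Yh}) and (\ref{eq:ZR}) follow one rule.
A flavor changing coupling carries $m_i^2$ for each left-handed quark
and $m_i$ for each right-handed quark. Appendix~\ref{app:loops} shows
that loops preserve this rule to all orders, apart from terms containing
down-quark Yukawa couplings.

\section{Phenomenology}

We use running masses at $1$~TeV, namely $m_u=1.1$~MeV, $m_c=0.53$~GeV
and $m_t=150$~GeV~\cite{XZZ}, together with $v=246$~GeV. We take
$f=1$~TeV for comparison with earlier work. Electroweak data generally
require a larger $f$~\cite{Csaki}, and the bounds on the couplings fall
as $1/f^2$.

Table~\ref{tab} compares Eq.~(\ref{eq:main}) with the previous results.
With the same quark masses, our bounds lie about two, four and seven
orders of magnitude below Eq.~(\ref{eq:FK}), even for $\delta\to1$.

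\begin{table}[b]
\caption{\label{tab}Tree-level left-handed couplings for $f=1$~TeV. The
middle column is Eq.~(\ref{eq:FK}) with $F_{ij}=1$, our quark masses and
$m_T=1.5$~TeV. The last column is an upper bound for any $m_T$.}
\begin{ruledtabular}
\begin{tabular}{cccc}
&Ref.~\cite{Lee}&Ref.~\cite{FK}&Eq.~(\ref{eq:main})\\
\hline
$|Z_{ct}|$&$2.5\times10^{-3}$&$3.5\times10^{-5}$&
$3.8\times10^{-7}\sqrt\delta$\\
$|Z_{ut}|$&$2.5\times10^{-4}$&$7.3\times10^{-8}$&
$1.7\times10^{-12}\sqrt\delta$\\
$|Z_{uc}|$&$10^{-5}$&$2.6\times10^{-10}$&
$2.1\times10^{-17}\,\delta$
\end{tabular}
\end{ruledtabular}
\end{table}

We begin with CKM unitarity. By Eq.~(\ref{eq:rows}) the deficits in the
first and second rows are below $2\times10^{-22}$ and $10^{-11}$. A
generic up-type singlet can produce a first-row deficit of order
$10^{-3}$ and has been proposed to explain the Cabibbo angle
anomaly~\cite{BB,BPPRS}. Mixing with the heavy top of Eq.~(\ref{eq:L})
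cannot do so.

For charm mesons we use $x_D\simeq2\times10^5|Z_{uc}|^2$ and
$\mathcal B(D^0\to\mu^+\mu^-)\simeq3\times10^{-4}|Z_{uc}|^2$ from
Ref.~\cite{FK}. The left-handed tree contributions are then at most
about $10^{-28}$ and $10^{-37}$. If $B'$ is present, its direct exchange
is larger. It contributes to $x_D$ through the replacement
$|Z_{uc}|^2\to(4v^2/5f^2)|r_ur_c|^2$. Together with $Z^R_{uc}$ this
gives $x_D\lesssim2\times10^{-12}\delta^2$, far below the observed value
of a few per mille.

For top decays, the two-body widths normalized to $t\to bW$ give
\begin{subequations}
\begin{align}
\mathcal B(t\to qZ)&\simeq0.46\,
\frac{|Z_{qt}|^2+|Z^R_{qt}|^2}{|V_{tb}|^2},\\
\mathcal B(t\to qh)&\simeq0.26\,
\frac{|Y^h_{tq}|^2+|Y^h_{qt}|^2}{|V_{tb}|^2},
\end{align}
\end{subequations}
with physical masses in the kinematic factors. Since $|\theta_t|<s$, we
may take $|V_{tb}|^2\ge0.93$. Neglecting the running of the couplings
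below $1$~TeV, we find the tree-level limits
\begin{subequations}
\begin{align}
\mathcal B(t\to c_LZ)&\lesssim7\times10^{-14}\,\delta\,
(1~\mathrm{TeV}/f)^4,\\
\mathcal B(t\to c_RZ)&\lesssim6\times10^{-9}\,\omega^2\delta\,
(1~\mathrm{TeV}/f)^4,\\
\mathcal B(t\to ch)&\lesssim1.2\times10^{-9}\,\delta\,
(1~\mathrm{TeV}/f)^4 .
\end{align}
\end{subequations}
For decays to the up quark the three coefficients are
$1.3\times10^{-24}$, $2.4\times10^{-14}$ and $5\times10^{-15}$.

These amplitudes must be added to the loop terms containing down-quark
Yukawa couplings. In the SM the latter give
$\mathcal B(t\to cZ)\simeq10^{-14}$ and
$\mathcal B(t\to ch)\simeq3\times10^{-15}$~\cite{AS}. The left-handed
$t\to cZ$ amplitude is thus at most a few times the SM one, whereas
$t\to ch$ can exceed its SM rate by five orders of magnitude.
Equation~(\ref{eq:Yh}) and $\mu>m_t$ also imply, at tree level,
\begin{equation}
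\frac{\mathcal B(t\to ch)}{\mathcal B(t\to c_LZ)}\simeq
0.56\left(\frac{\mu^2}{m_cv}\right)^2>10^4 .
\end{equation}
In a renormalizable singlet model the same ratio is
$0.56\,m_t^2/v^2<1$. All these rates are well below the reach of the
LHC.

\section{Conclusions}

We have solved the up-quark sector of the three-generation LHM exactly.
The symmetry that protects the Higgs mass also makes the left-handed
mixing with the heavy top quadratic in the light quark masses. This
replaces the approximate result $|Z_{ij}|\lesssim m_im_j/m_T^2$ of
Ref.~\cite{FK} by the sharp bounds~(\ref{eq:main}), which require only
that some of the top divergence is cancelled. The same solution gives
the limit~(\ref{eq:mTbound}) on the heavy top mass and shows that the
largest FCNCs involve right-handed light quarks. The numerical bounds
are tree-level statements. The mass scaling holds to all orders, up to
down-quark Yukawa effects. An observation of top FCNCs at the LHC would
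therefore point to flavor violation beyond that in Eq.~(\ref{eq:L}).

\appendix

\section{Full forms of the mixing formulae}
\label{app:full}

For $i=u,c,t$ we define
\begin{equation}
\tau_i=\frac{m_T^2-\mu^2}{m_T^2-m_i^2},\qquad
\zeta=\frac{\nu_1^2-m_u^2}{m_c^2-m_u^2}\,
\frac{\mu^2-m_c^2}{\mu^2-\nu_1^2}.
\label{eq:zeta}
\end{equation}
By Eq.~(\ref{eq:interlace}), both factors of $\zeta$ lie in $[0,1]$ and
$\tau_i<1$. Moreover $M_0=|\mathcal Mn|\le m_T$, so $\tau_i\ge c^2$.
Using
\begin{equation}
1-\zeta=\frac{m_c^2-\nu_1^2}{m_c^2-m_u^2}\,
\frac{\mu^2-m_u^2}{\mu^2-\nu_1^2},
\end{equation}
we can write Eq.~(\ref{eq:w}) as
\begin{subequations}
\label{eq:wfull}
\begin{align}
|w_u|^2={}&\zeta R\,\tau_u\,\frac{\nu_2^2-m_u^2}{m_t^2-m_u^2},\\
|w_c|^2={}&(1-\zeta)R\,\tau_c\,\frac{\nu_2^2-m_c^2}{m_t^2-m_c^2},\\
|w_t|^2={}&(1-R)\,\tau_t\,\frac{\mu^2-m_c^2}{m_t^2-m_c^2}\nonumber\\
&\times\left[\frac{m_t^2-\nu_1^2}{\mu^2-\nu_1^2}\,
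\frac{\mu^2-m_u^2}{m_t^2-m_u^2}\right].
\end{align}
\end{subequations}

Since $\zeta(m_c^2-m_u^2)\le\nu_1^2-m_u^2$, we have
\begin{equation}
\zeta(\nu_2^2-m_u^2)\le\zeta(\nu_2^2-m_c^2)+\nu_1^2-m_u^2 .
\end{equation}
Adding the first two lines of Eq.~(\ref{eq:wfull}) therefore gives
\begin{equation}
|w_u|^2+|w_c|^2\le R\,
\frac{\nu_1^2+\nu_2^2-m_u^2-m_c^2}{m_t^2-m_c^2}=\delta R .
\end{equation}
The square bracket in $|w_t|^2$ is at most one, because
$(m_t^2-x)/(\mu^2-x)$ decreases with $x$ for $x<m_t^2$. Finally,
$m_c^2\le m_t^2/2$ implies
\begin{equation}
\frac{\mu^2-m_c^2}{m_t^2-m_c^2}
=1+\frac{z-1}{1-m_c^2/m_t^2}\le2z-1\le z^2 .
\end{equation}
This proves Eq.~(\ref{eq:wbounds}).

Conversely, fix $s$ and take any $m_u<\nu_1<m_c<\nu_2<m_t<\mu$. Define
$m_T>\mu$ by Eq.~(\ref{eq:mT}) and put $P(x)=\prod_i(x-m_i^2)$. In
Eq.~(\ref{eq:arrow}) choose $\kappa=c\mu^2/s$ and
\begin{equation}
|\sigma_a|^2=\frac{P(\nu_a^2)}{(\mu^2-\nu_a^2)\,Q'(\nu_a^2)},
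\qquad a=1,2 .
\end{equation}
Both values are positive by the assumed ordering. Fix $\sigma_0$ by
$\mathrm{Tr}\,H=\sum_im_i^2$. By Eq.~(\ref{eq:P}), the characteristic
polynomial of $H$ agrees with $P$ at $\nu_1^2$, $\nu_2^2$ and $\mu^2$.
It also has the same two leading coefficients, so it equals $P$ and $H$
is positive.

Now set $e_4=sw+cp$, $e_3=sp-cw$, $\mathcal M=H^{1/2}$ and
$n=\mathcal Mw/\mu$. Then $n$ is a unit vector and Eq.~(\ref{eq:key})
holds with $M_0=\mu/s$. In any orthonormal right-handed basis whose
fourth vector is $n$, the matrix $\mathcal M$ has the
form~(\ref{eq:M}). The down-quark rotation remains free and is fixed by
the CKM matrix.

\section{Loop corrections}
\label{app:loops}

We use spurions as in minimal flavor violation~\cite{MFV}. In
Eq.~(\ref{eq:L}) all three doublets multiply the same function of
$\Sigma$, with coupling matrix $Y=\lambda_1$. The singlet multiplies a
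different function, with a row of couplings $X$. We first regard $X$ and
$Y$ as independent and set the down Yukawa matrix $Y_d$ to zero. The
gauge charges are generation independent, so the theory is covariant
under
\begin{equation}
Y\to U_QYU_u^\dagger,\qquad X\to e^{i\beta}XU_u^\dagger ,
\end{equation}
where $U_Q$ and $U_u$ are unitary and $\beta$ is a phase of the
vector-like quark.

We integrate out the heavy fields. At any loop order, each coefficient
of the low-energy Lagrangian is a sum of products of spurion strings
joining its open flavor indices. The strings are multiplied by
invariants that stay finite as $m_{u,c}\to0$. The same holds for the
counterterms required by the loops. Strings that end on $X$ or
$X^\dagger$ occur in pairs, and we count each pair as one string
containing $X^\dagger X$.

Only now do we impose $X=e_3^\dagger Y$. A nontrivial string leaves a
left-handed index through $Y$. It then either ends on a right-handed
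index or continues with $Y^\dagger$ or $X^\dagger=Y^\dagger e_3$. With
$D=YY^\dagger$, the possible strings for the three chirality structures
are
\begin{equation}
\begin{aligned}
LL:&\quad 1,\ \ D,\ \ DSD,\\
LR:&\quad Y,\ \ DSY,\\
RR:&\quad 1,\ \ Y^\dagger SY .
\end{aligned}
\label{eq:strings}
\end{equation}
Here and below $S$, with or without an index, denotes a matrix that
stays bounded as $m_{u,c}\to0$ at fixed $f$, $m_t$ and $m_T$.

In particular, the SM Yukawa matrix of the canonically normalized fields
is $y=FY$, where $F=k+DS_0$ and $k$ is a number. At tree level,
projecting on the light right-handed states gives
\begin{equation}
F=1-\frac{f^2De_3e_3^\dagger}{\hat m(\hat m+M_0)},\qquad
\det F=\frac{M_0}{\hat m},
\end{equation}
with $\hat m^2=M_0^2+f^2XX^\dagger$. Since $M_0>m_t/s$ by
Eq.~(\ref{eq:interlace}), the determinant stays away from zero. Hence
$k^{-1}$ and $F^{-1}$ are bounded order by order in the loop expansion.

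Next, $yy^\dagger=D(k+S_0D)F^\dagger$ and $\det(k+S_0D)=\det F$. It
follows that
\begin{equation}
D=yy^\dagger S_1=S_1^\dagger yy^\dagger .
\label{eq:D}
\end{equation}
We also have $yy^\dagger=|k|^2D+DS_2D$ and
$Y=F^{-1}y=k^{-1}(1-DS_0F^{-1})y$. Substituting Eq.~(\ref{eq:D}) gives
\begin{align}
D&=|k|^{-2}yy^\dagger+yy^\dagger S_3\,yy^\dagger,\nonumber\\
Y&=k^{-1}y+yy^\dagger S_4\,y .
\end{align}
Every string in Eq.~(\ref{eq:strings}) is thus a combination of strings
of the same form with $y$ in place of $Y$. In the basis where $y$ is
diagonal, their off-diagonal entries are
\begin{equation}
LL:\ O(y_i^2y_j^2),\quad LR:\ O(y_i^2y_j),\quad RR:\ O(y_iy_j),
\end{equation}
which is the rule stated in Section III.

The argument leaves out two kinds of terms. Those containing $Y_d$ enter
up-quark FCNCs only through loops and carry at least two down-quark
Yukawa couplings, as in the SM. Operators from a UV completion with
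additional flavor spurions are not generated by Eq.~(\ref{eq:L}) and are
not constrained here.

\end{document}
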